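# The Complete $\mathcal O(\alpha\alpha_s)$ Matching of the Electroweak Penguin Operators in Non-Leptonic $\Delta F=1$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the two-loop $\mathcal O(\alpha\alpha_s)$ initial conditions for the Wilson coefficients $C_{7-10}$ of the electroweak penguin operators in the Standard Model. The $Z^0$-penguin, box and color-singlet photon-penguin contributions have been known since 1999. We calculate the remaining class, in which a photon and a gluon are exchanged between the quark lines. The result is exact in $m_t$ and includes the light-quark constants. It is given in closed form in the traditional NDR basis and in the basis of Chetyrkin, Misiak and Münz. The coefficients are now gauge independent without an expansion in $\sin^2\theta_W$ or $1/m_t$, and their $m_t$-dependence at next-to-next-to-leading order (NNLO) is fully determined. At $\mu=M_W$ the new diagrams cancel about half of the $Z^0$ contribution to $C_8$. The whole two-loop photon-penguin initial condition shifts $C_8$ at the kaon scale by about 1%.

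## 1 Introduction

The electroweak penguin operators $Q_{7-10}$ reduce the ratio $\varepsilon'/\varepsilon$ and are a source of isospin violation in decays such as $B\to\pi K$. Their coefficients first depend on the top quark mass at next-to-leading order (NLO). The associated scale and scheme ambiguities are therefore resolved only at NNLO, which requires the two-loop $\mathcal O(\alpha\alpha_s)$ matching at the weak scale.

Two parts of this matching are available.

- Buras, Gambino and Haisch [1] calculated the gluonic corrections to the $Z^0$-penguin and box diagrams. Their sum is gauge dependent. A gauge-independent approximation was obtained by keeping the terms of order $\alpha_W\alpha_s$ and $\alpha_W\alpha_s\sin^2\theta_W\,m_t^2$, where $\alpha_W=\alpha/\sin^2\theta_W$.
- Bobeth, Misiak and Urban [2] calculated the color-singlet corrections to the photon penguin, for use in $B\to X_s\ell^+\ell^-$.

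The color-octet corrections to the photon penguin have no semi-leptonic counterpart. They were left open in [1], and to our knowledge they have not been calculated since. The analyses [3, 4] take the electroweak penguin matching from [1, 2]. The study of $\varepsilon'/\varepsilon$ in [5] uses [1] and lists the subleading NNLO terms among the outstanding tasks. The current-current sector, in contrast, has meanwhile advanced to N³LO [6].

Here we calculate the missing diagrams. The main result is given in (7.1)–(7.3) together with (6.4). The calculation can be presented in full because, at zero external momenta, the flavor-conserving quark line selects a single form factor of the one-loop $\bar sd\gamma g$ amplitude. This form factor reduces to two-point functions, and the second loop is its Mellin transform.

Section 2 fixes the notation. Section 3 classifies the diagrams and states the results that we take from the literature. Section 4 defines the renormalization scheme. The form factor is derived in Section 5 and integrated in Section 6. Section 7 contains the Wilson coefficients, checks and numerical values, and Section 8 a summary. The elementary integrals are listed in the Appendix.

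## 2 Notation and Conventions

We write the formulae for $\Delta S=1$; the case $\Delta B=1$ follows by relabeling the fields. With $\lambda_i=V_{is}^*V_{id}$, the normalization of [1] is

$$
\mathcal L_{\rm eff}=\frac{G_F}{\sqrt2}\lambda_t\sum_iC_iQ_i,\qquad
C_i=\frac{\alpha}{4\pi}\Big[C_i^{e}+\frac{\alpha_s}{4\pi}C_i^{es}\Big]\quad(i=7,\dots,10),
\tag{2.1}
$$

$$
Q_{7,9}=\tfrac32(\bar sd)_{V-A}\sum_qe_q(\bar qq)_{V\pm A},\qquad
Q_{8,10}=\tfrac32(\bar s_\alpha d_\beta)_{V-A}\sum_qe_q(\bar q_\beta q_\alpha)_{V\pm A}.
\tag{2.2}
$$

We work in $n=4-2\epsilon$ dimensions with an anticommuting $\gamma_5$ (NDR) and $\overline{\rm MS}$ subtraction. The five light quarks are massless. We abbreviate

$$
x=\frac{m_t^2(\mu)}{M_W^2},\quad w=x-1,\quad L=\ln x,\quad \ell={\rm Li}_2(1-x),\quad L_\mu=\ln\frac{\mu^2}{M_W^2},
$$

and $s_W=\sin\theta_W$, $c_W=\cos\theta_W$, $\zeta_2=\pi^2/6$. Let $\Gamma^{\mu\nu\rho}$ be the antisymmetrized product of three Dirac matrices. We need the operators

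$$
\begin{aligned}
P_\gamma&=(\bar s\gamma_\mu P_Ld)\sum_qe_q(\bar q\gamma^\mu q),&
P_g&=(\bar s\gamma_\mu P_LT^ad)\sum_q(\bar q\gamma^\mu T^aq),\\
O_{L,R}&=(\bar s\gamma_\mu P_LT^ad)\sum_qe_q(\bar q\gamma^\mu P_{L,R}T^aq),&
O_\Gamma&=(\bar s\Gamma_{\mu\nu\rho}P_LT^ad)\sum_qe_q(\bar q\Gamma^{\mu\nu\rho}T^aq).
\end{aligned}
$$

They are related to (2.2) by

$$
P_\gamma=\tfrac16(Q_7+Q_9),\qquad O_L=\tfrac1{36}(3Q_{10}-Q_9),\qquad O_R=\tfrac1{36}(3Q_8-Q_7).
\tag{2.3}
$$

An internal quark $i$ contributes through the one-loop gluon penguin and the one- and two-loop photon penguins

$$
\frac{4G_F}{\sqrt2}\lambda_i\Big[\frac{\alpha_s}{4\pi}E^iP_g+\frac{\alpha}{4\pi}D^iP_\gamma
+\frac{\alpha\alpha_s}{(4\pi)^2}\big(S^iP_\gamma+g_L^iO_L+g_R^iO_R\big)\Big].
\tag{2.4}
$$

The label $i=c$ stands for either massless up-type quark. By CKM unitarity only $S=S^t-S^c$ and $g_{L,R}=g^t_{L,R}-g^c_{L,R}$ enter (2.1). The one-loop functions [7], in the form given in [2], are

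$$
\begin{aligned}
D^t&=\frac{-3x^4+30x^3-54x^2+32x-8}{18w^4}L+\frac{47x^3-237x^2+312x-104}{108w^3},&
D^c&=\frac{38}{27}-\frac49L_\mu,\\
E^t&=\frac{-9x^2+16x-4}{6w^4}L+\frac{7x^3+21x^2-42x-4}{36w^3},&
E^c&=\frac79-\frac23L_\mu .
\end{aligned}
\tag{2.5}
$$

We will often use the combination

$$
F^i=D^i+e_dE^i=D^i-\tfrac13E^i .
\tag{2.6}
$$

## 3 General Structure at $\mathcal O(\alpha\alpha_s)$ and Strategy

**Step 1: classification.** The coefficients $C_{7-10}$ multiply the part of the penguin and box amplitude $d\,q\to s\,q$ that is proportional to $e_q$. We sort the diagrams by the bosons that connect the two quark lines:

- (a) two $W$ bosons, with or without a gluon;
- (b) a $Z^0$, with or without a gluon;
- (c) a photon alone;
- (d) a photon and a gluon;
- (e) a gluon alone.

Neutral scalars do not couple to the massless $q$ line. Class (e) is flavor blind, because electroweak corrections to the $\bar qqg$ vertex at zero momentum cancel against the field renormalization [1]. It affects only $C_{3-6}$. For $q=b$ the boxes also generate a separate operator, which we keep apart from $Q_{7-10}$ as in [1, 3]. Classes (a) and (b) are the subject of [1], and class (c) that of [2]. Thus only (d) is missing.

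**Step 2: gauge.** We use the 't Hooft–Feynman gauge, with the derivative in the $W$ gauge-fixing term made covariant with respect to the photon only [8]. This removes the photon–$W$–Goldstone vertex. Classes (a) and (b) contain no photon, so the results of [1] apply unchanged. The photon vertices are those of the background-field gauge of [2]. The four classes can therefore be added.

**Step 3: the singlet.** Class (c) depends on $q$ only through $e_q$. It is thus the photonic part of the semi-leptonic coefficient in Section 2 of [2]. In the scheme of that paper,

$$
S_0=D_1^t(x)-\frac{524}{729}+\frac{128}{243}\pi^2+\frac{16}3L_\mu+\frac{128}{81}L_\mu^2,
\tag{3.1}
$$

$$
\begin{aligned}
D_1^t={}&\frac{380x^4-1352x^3+1656x^2-784x+256}{81w^4}\,{\rm Li}_2\Big(1-\frac1x\Big)\\
&-\frac{304x^4+1716x^3-4644x^2+2768x-720}{81w^5}L\\
&-\frac{6175x^4-41608x^3+66723x^2-33106x+7000}{729w^4}\\
&-\Big[\frac{648x^4-720x^3-232x^2-160x+32}{81w^5}L\\
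&\qquad+\frac{352x^4-4912x^3+8280x^2-3304x+880}{243w^4}\Big](L_\mu-L).
\end{aligned}
\tag{3.2}
$$

**Step 4: the octet.** For class (d) we follow the matching procedure of [2]. External momenta are set to zero and infrared divergences are regulated dimensionally. All loops of the effective theory are then scaleless, so the full-theory amplitude equals the bare Wilson coefficient. We will find that in the normalization of (2.4) it has the form

$$
X^i(\epsilon)\,O_\Gamma ,
\tag{3.3}
$$

with a simple pole in $X^t$ and a double pole in $X^c$.

## 4 Renormalization Scheme Dependence

Because of the double pole, the evanescent operators [9] must be specified through $\mathcal O(\epsilon^2)$. For the penguin operators we define them as the differences between the two sides of

$$
\begin{aligned}
\gamma_\mu\gamma_\nu\gamma_\rho P_L\otimes\gamma^\mu\gamma^\nu\gamma^\rho P_L&\to(16-4\epsilon+a_L\epsilon^2)\,\gamma_\mu P_L\otimes\gamma^\mu P_L,\\
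\gamma_\mu\gamma_\nu\gamma_\rho P_L\otimes\gamma^\mu\gamma^\nu\gamma^\rho P_R&\to(4+4\epsilon+a_R\epsilon^2)\,\gamma_\mu P_L\otimes\gamma^\mu P_R .
\end{aligned}
\tag{4.1}
$$

For the current-current operators we use the first line with a constant $a_c$. The $\mathcal O(\epsilon)$ terms are those of the NDR scheme of [1, 10], whose results do not depend on $a_L,a_R,a_c$. We leave these three constants arbitrary.

The product of three Dirac matrices in (4.1) equals $\Gamma_{\mu\nu\rho}\otimes\Gamma^{\mu\nu\rho}+(3n-2)\gamma_\mu\otimes\gamma^\mu$. Hence, up to evanescent operators,

$$
O_\Gamma=\kappa_LO_L+\kappa_RO_R,\qquad
\kappa_L=6+2\epsilon+a_L\epsilon^2,\qquad
\kappa_R=-6+10\epsilon+a_R\epsilon^2 .
\tag{4.2}
$$

**Octet.** One-loop penguin insertions of current-current operators, physical or evanescent, produce only $P_\gamma$ and $P_g$. The counterterms of class (d) are therefore of two kinds. The first is the two-loop counterterm of $Q_2$, which consists of pure poles. The second arises from gluon exchange in $P_\gamma$ and photon exchange in $P_g$. Its physical part is $6(O_L-O_R)F^i/\epsilon$, as we confirm at the end of Section 5. As in [2], the one-loop coefficients must be kept through $\mathcal O(\epsilon)$. Consequently

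$$
g^i_{L,R}=\Big[\kappa_{L,R}(\epsilon)\,X^i(\epsilon)-\kappa_{L,R}(0)\frac{F^i(\epsilon)}{\epsilon}\Big]_{\epsilon^0}.
\tag{4.3}
$$

Define $Y^i=[X^i-F^i/\epsilon]_{\epsilon^0}$, and let $X^i_k$ be the coefficient of $\epsilon^{-k}$ in $X^i$. Then

$$
g_L^i=6Y^i+2X_1^i+a_LX_2^i,\qquad g_R^i=-6Y^i+10X_1^i+a_RX_2^i .
\tag{4.4}
$$

**Singlet.** We must also convert (3.1) to our scheme; see [11] for the general formalism. Let $P_1=(\bar s\gamma_\mu P_LT^ac)(\bar c\gamma^\mu P_LT^ad)$. Its evanescent partner $E_1$ in [2] is defined with the factor 16, so ours is $E_1'=E_1+(4\epsilon-a_c\epsilon^2)P_1$.

Omitting coupling factors, gluon exchange in the tree-level operator requires the counterterm $E_1/\epsilon$. The photon-penguin insertion of $P_1$ requires $zP_\gamma/\epsilon$, with $z=\frac49C_F=\frac{16}{27}$. Let $c_1$ and $c_E$ be the one-loop coefficients of $P_1$ and $E_1$. Rewriting the same bare Lagrangian in terms of $E_1'$ gives

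$$
c_1'=c_1-4+a_c\epsilon-4\epsilon\,c_E+\mathcal O(\epsilon^2).
$$

At $\epsilon=0$ this is the familiar change from 15 to 11.

Now consider the product $c_1'z/\epsilon$ in the bare coefficient of $P_\gamma$. The pole $-4z/\epsilon$ is absorbed into the two-loop counterterm. The term $-4zc_E$ cancels, because the finite counterterm of $E_1'$ exceeds that of $E_1$ by $4z$. The remaining term $a_cz$ must be compensated by the renormalized coefficient:

$$
S=S_0-\tfrac{16}{27}a_c .
\tag{4.5}
$$

## 5 The One-Loop $\bar sd\gamma g$ Amplitude

In class (d) the photon and the gluon carry momenta $k$ and $-k$. Their two orderings on the $q$ line have the same color factor, and they combine into

$$
\gamma^\nu\not k\,\gamma^\mu-\gamma^\mu\not k\,\gamma^\nu=2\,\Gamma^{\nu\rho\mu}k_\rho .
\tag{5.1}
$$

This tensor is antisymmetric and transverse, so the photon and gluon gauge parameters drop out. It also follows that the flavor-changing line is needed only for polarizations $\varepsilon_1$ (photon) and $\varepsilon_2$ (gluon) orthogonal to $k$ and to each other. For these, the amplitude has a single structure. Normalized as a term of the Lagrangian, it is

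$$
\frac{4G_F}{\sqrt2}\frac{\lambda_i\,e\,g_s}{16\pi^2}\,\mathcal A(t)\;\bar s\,\hat\Gamma P_LT^ad,
\qquad \hat\Gamma=\not\varepsilon_2\not k\not\varepsilon_1,\qquad t=-k^2 .
\tag{5.2}
$$

We set $M_W=1$, and $x=0$ for the light quarks. A factor $\mu^{2\epsilon}e^{\epsilon\gamma_E}$ is implicit in the measure $\int_p=\int d^np/(i\pi^{n/2})$ and in all one-loop functions below.

Let $\chi$ be the part of the internal quark line that is odd in Dirac matrices. Goldstone and $W$ exchange combine into $x\chi-\gamma^\alpha\chi\gamma_\alpha$. This multiplies antisymmetrized products of one and three Dirac matrices by

$$
r_1=x+n-2,\qquad r_3=x+n-6,
$$

respectively. The quark and boson denominators are

$$
d_1=p^2-x,\quad d_2=(p+k)^2-x,\quad b_1=p^2-1,\quad b_2=(p+k)^2-1 .
$$

The boson line has charge $e_W=e_d-e_u=-1$. When it absorbs the photon, the integrand becomes

$$
\frac{2e_W}{b_1b_2}\Big[-(p\cdot\varepsilon_1)(x\chi-\gamma^\alpha\chi\gamma_\alpha)+\not k\,\chi\not\varepsilon_1-\not\varepsilon_1\chi\not k\Big],
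\tag{5.3}
$$

where the last two terms are the magnetic coupling of the $W$.

Write $p=\beta k+p_\perp$ and average with $p_\perp^\mu p_\perp^\nu\to\tau g_\perp^{\mu\nu}$, where $\tau=p_\perp^2/(n-1)$. The required Dirac algebra is

$$
\begin{aligned}
(\not p+\not k)\not\varepsilon\not p+x\not\varepsilon&\to f\not\varepsilon,\\
(p\cdot\varepsilon_1)(\not p+\not k)\not\varepsilon_2\not p&\to-\tau\,\hat\Gamma,\\
\big[(\not p+\sqrt x)\not\varepsilon_2(\not p+\not k+\sqrt x)\not\varepsilon_1(\not p+\sqrt x)\big]_{\rm odd}&\to h\,\hat\Gamma,
\end{aligned}
\tag{5.4}
$$

with

$$
\begin{aligned}
f&=x+(3-n)\tau-\beta(1+\beta)k^2=2\tau-\tfrac12(d_1+d_2+t),\\
h&=\beta^2(1+\beta)k^2+[5-n+(n-1)\beta]\tau+x(1-\beta)=(1+\beta)d_1+2x+2(3-n)\tau .
\end{aligned}
$$

The one-particle irreducible functions are then as follows.

| Insertions | Value | Integrals |
|---|---|---|
| none | $r_1\Sigma\not k$ | $\Sigma=\int_p\frac{1+\beta}{d_2b_1}$ |
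| gluon on the quark (photon: times $e_u$) | $r_1V\not\varepsilon$ | $V=-\int_p\frac{f}{d_1d_2b_1}$ |
| photon on the boson | $e_Wr_1V_W\not\varepsilon_1$ | $V_W=\int_p\frac{2\tau}{d_1b_1b_2}$ |
| both on the quark | $2e_ur_3T\,\hat\Gamma$ | $T=\int_p\frac{h}{d_1^2d_2b_1}$ |
| gluon on the quark, photon on the boson | $e_W(4N-2r_3U)\hat\Gamma$ | $(N,U)=\int_p\frac{(f,\tau)}{d_1d_2b_1b_2}$ |

The magnetic coupling does not contribute to the third row, where $\chi$ averages to a multiple of $\not k$.

Next we attach the remaining bosons to the external legs, in both orderings. A vertex $v\not\varepsilon$ gives $2v\hat\Gamma/t$, and a self-energy $\sigma\not k$ between the two attachments gives $-2\sigma\hat\Gamma/t$. A photon on an external leg supplies a factor $e_d$. The sum is

$$
\begin{aligned}
\mathcal A&=e_u\mathcal A_g+e_W\mathcal A_W,\\
\mathcal A_g&=2r_3T+\frac{2r_1}{t}(2V-\Sigma),\\
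\mathcal A_W&=4N-2r_3U+\frac{2r_1}{t}(V+V_W-\Sigma).
\end{aligned}
\tag{5.5}
$$

The Ward identities give $V=V_W=\Sigma$ at $t=0$. This common value is removed by the counterterm of the off-diagonal kinetic term. From now on the three functions are understood to be subtracted at $t=0$.

**Reduction to two-point functions.** For squared masses $\rho$ and $\sigma$ on the lines $p$ and $p+k$, put

$$
\bar y=1-y,\quad A=\bar y\rho+y\sigma,\quad B=y\bar y,\quad \Delta=A+Bt,\quad \langle\,\cdot\,\rangle=\int_0^1dy\,(\cdot).
$$

The two-point integrals with numerators $1$, $1+\beta$ and $\tau$ are

$$
J_0=\Gamma(\epsilon)\langle\Delta^{-\epsilon}\rangle,\qquad
J_1=\Gamma(\epsilon)\langle\bar y\Delta^{-\epsilon}\rangle,\qquad
J_2=-\tfrac12\Gamma(\epsilon-1)\langle\Delta^{1-\epsilon}\rangle .
$$

Partial fractions produce the divided differences

$$
\begin{gathered}
\delta J(\sigma)=\frac{J(x,\sigma)-J(1,\sigma)}w,\qquad
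\delta^2J(\sigma)=\frac{\partial_\rho J(x,\sigma)-\delta J(\sigma)}w,\\
\delta\delta J=\frac{J(x,x)-J(x,1)-J(1,x)+J(1,1)}{w^2}.
\end{gathered}
$$

With the second forms of $f$ and $h$, and up to constants removed by the subtraction, we obtain

$$
\begin{aligned}
\Sigma&=J_1(1,x),&V&=-2\delta J_2(x)+\tfrac12J_0(1,x)+\tfrac t2\,\delta J_0(x),\\
V_W&=2\delta J_2(1),&N&=2U-\delta J_0(1)-\tfrac t2\,\delta\delta J_0,\\
U&=\delta\delta J_2,&T&=\delta J_1(x)+2x\,\delta^2J_0(x)+2(3-n)\,\delta^2J_2(x).
\end{aligned}
\tag{5.6}
$$

**The value at $t=0$.** The leading Taylor coefficient of the integrands in $k$ is generated by the dimension-six part of the one-loop effective action. Apart from operators that vanish by the quark equations of motion, this consists of the two penguin vertices $D^ik^2\not\varepsilon_1$ and $E^ik^2\not\varepsilon_2$. Attaching the second boson to the external legs gives, in $n$ dimensions,

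$$
\mathcal A(0)=-2F^i_{\rm bare}(\epsilon).
\tag{5.7}
$$

For $x=0$, the left side means this Taylor coefficient, in which integrals with $(\rho,\sigma)=(0,0)$ vanish. For the top quark, $F^t_{\rm bare}=F^t$ is finite.

**The second loop.** By (5.1) the $q$ line contributes $2eg_se_q\,\Gamma^{\nu\rho\mu}k_\rho T^a/k^2$. We contract it with (5.2) and the two boson propagators, and replace $k^\rho k^\sigma$ by $k^2g^{\rho\sigma}/n$. This gives (3.3) with

$$
X^i=\frac2n\int_k\frac{\mathcal A}{(k^2)^2}
=\frac{\mu^{2\epsilon}e^{\epsilon\gamma_E}}{(2-\epsilon)\Gamma(2-\epsilon)}\,\mathcal M_\epsilon[\mathcal A],
\qquad
\mathcal M_\eta[\phi]=\int_0^\infty dt\;t^{-1-\eta}\phi(t).
\tag{5.8}
$$

For the constant form factor $-2F^i$, the ultraviolet pole of (5.8) is $-F^i/\epsilon$. This fixes the counterterm used in (4.3).

## 6 Color-Octet Corrections to the Photon-Penguin Diagrams

All the transforms we need follow by analytic continuation from

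$$
\mathcal M_\eta\big[t^{-j}\,\Gamma(c)\Delta^{-c}\big]=\Gamma(-\eta-j)\,\Gamma(c+\eta+j)\,A^{-c-\eta-j}B^{\eta+j}.
\tag{6.1}
$$

Pure powers of $t$ transform to zero, so the subtraction at $t=0$ is automatic.

### 6.1 The Top Quark

For $x>0$ the form factor is finite as $\epsilon\to0$ and analytic at $t=0$. At large $t$ it falls like $1/t$ up to logarithms. The only pole of (5.8) thus comes from $t\to0$:

$$
\mathcal M_\epsilon[\mathcal A]=-\frac{\mathcal A(0)}\epsilon+R[\mathcal A]+\mathcal O(\epsilon),\qquad
R[\phi]=\int_0^\infty\frac{dt}t\big[\phi(t)-\phi(0)\,\theta(1-t)\big].
$$

Here $\mathcal A(0)$ is $n$-dimensional, while $R[\mathcal A]$ can be evaluated at $n=4$. The prefactor in (5.8) is $\frac12[1+(\frac32+L_\mu)\epsilon+\dots]$. By (5.7), the $\mathcal O(\epsilon)$ part of $F^t$ cancels in (4.3), and we may use

$$
X_2^t=0,\qquad X_1^t=F^t,\qquad Y^t=\tfrac12K+\big(\tfrac32+L_\mu\big)F^t,\qquad K\equiv R[\mathcal A].
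\tag{6.2}
$$

The action of $R$ on the functions (5.6) is worked out in the Appendix. Inserting (A.3) into (5.5), with $r_1=x+2$ and $r_3=x-2$, gives

$$
\begin{aligned}
w^4R[\mathcal A_g]={}&\tfrac23\Pi\,\ell+\tfrac13w^2(x^2-8x+4)L^2-\tfrac19(7x^4+20x^3-120x^2+58x-4)L\\
&-\tfrac1{18}w\,(15x^3+155x^2-140x-24),\\
w^4R[\mathcal A_W]={}&\tfrac23\Pi\,\ell+\tfrac16w^2(x^2-8x+4)L^2-\tfrac19(6x^4-6x^3-135x^2+116x-20)L\\
&+\tfrac1{18}w\,(21x^3-407x^2+428x-48),
\end{aligned}
\tag{6.3}
$$

where $\Pi=x^4-10x^3+3x^2+16x-4$. Since $K=\frac23R[\mathcal A_g]-R[\mathcal A_W]$, the new two-loop function is

$$
\boxed{\begin{aligned}
K(x)={}&-\frac{2(x^4-10x^3+3x^2+16x-4)}{9(x-1)^4}\,{\rm Li}_2(1-x)+\frac{x^2-8x+4}{18(x-1)^2}\ln^2x\\
&+\frac{4x^4-58x^3-165x^2+232x-52}{27(x-1)^4}\ln x-\frac{93x^3-911x^2+1004x-192}{54(x-1)^3}.
\end{aligned}}
\tag{6.4}
$$

It is regular at $x=1$, with $K(1)=-41/54$, and behaves as $\frac16\ln^2x$ for large $x$.

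### 6.2 The Light Quarks

For $x=0$ we keep $\epsilon$ finite, with $r_1=2(1-\epsilon)$ and $r_3=-2(1+\epsilon)$. The integrals with $(\rho,\sigma)=(0,0)$ are pure powers of $t$ and drop out. In the others $A$ equals $1$, $y$ or $\bar y$, so the $y$ integrals are Beta functions. Define

$$
G_a=\Gamma(1-\epsilon)^2\,\Gamma(1+\epsilon)\,\Gamma(1+2\epsilon),\qquad G_b=\Gamma(1-\epsilon)\,\Gamma(1+\epsilon)^2 .
$$

From (5.5) and (A.4),

$$
\begin{aligned}
\mathcal M_\epsilon[\mathcal A_g]&=-\frac{2(1-\epsilon)^2(2+\epsilon)}{3\epsilon^2}\,G_a,\\
\mathcal M_\epsilon[\mathcal A_W]&=\frac{4(1-\epsilon)}{\epsilon^2(1-2\epsilon)}\Big[\frac{G_b}{2(3+2\epsilon)}-\frac{(1-\epsilon)^2(1+\epsilon)}3G_a\Big].
\end{aligned}
\tag{6.5}
$$

Equation (5.8) then yields

$$
X^c=e^{2\epsilon L_\mu}\Big[-\frac1{9\epsilon^2}+\frac7{18\epsilon}+\frac5{108}+\frac{\zeta_2}3+\mathcal O(\epsilon)\Big].
\tag{6.6}
$$

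The Taylor coefficients (A.5) give, through $\mathcal O(\epsilon)$,

$$
\mathcal A_g(0)=4\Gamma(1+\epsilon)\Big[\frac2{3\epsilon}-\frac79-\frac{77}{54}\epsilon\Big],\qquad
\mathcal A_W(0)=4\Gamma(1+\epsilon)\Big[\frac1{3\epsilon}+\frac1{18}-\frac{23}{54}\epsilon\Big].
\tag{6.7}
$$

Using (5.7) and subtracting the pole, we find

$$
F^c(\epsilon)=\frac{31}{27}-\frac29L_\mu+\epsilon\Big[\frac{85}{81}-\frac{\zeta_2}9+\frac{31}{27}L_\mu-\frac19L_\mu^2\Big].
\tag{6.8}
$$

The quantities entering (4.4) are therefore

$$
X_2^c=-\frac19,\qquad X_1^c=\frac7{18}-\frac29L_\mu,\qquad
Y^c=-\frac{325}{324}+\frac{2\pi^2}{27}-\frac{10}{27}L_\mu-\frac19L_\mu^2 .
\tag{6.9}
$$

## 7 Results

### 7.1 The Wilson Coefficients

Inserting (6.2) and (6.9) into (4.4) and taking the difference of the two sectors gives the color-octet photon penguin:

$$
\boxed{\begin{aligned}
g_L&=3K(x)+(11+6L_\mu)F^t(x)+\frac{283}{54}-\frac{4\pi^2}9+\frac83L_\mu+\frac23L_\mu^2+\frac{a_L}9,\\
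g_R&=-3K(x)+(1-6L_\mu)F^t(x)-\frac{535}{54}+\frac{4\pi^2}9-\frac23L_\mu^2+\frac{a_R}9 .
\end{aligned}}
\tag{7.1}
$$

We add the singlet (4.5) and classes (a) and (b), which we take from Section 7.1 of [1] with all powers of $s_W$ retained. These involve the $Z^0$-penguin functions $C_0(x)$, $C_1(x)$, $\mathcal Z_0$, $\mathcal Z_1$ and the box functions $B_1^{u,d}$, $\widetilde B_1^{u,d}$ of that paper, evaluated at $\mu_t=\mu_W=\mu$. With

$$
G=\mathcal Z_0+s_W^2\mathcal Z_1+(5+6L_\mu)C_0(x),\qquad H=G-12\,C_0(x),
\tag{7.2}
$$

the complete two-loop initial conditions are

$$
\boxed{\begin{aligned}
C_7^{es}&=\tfrac23\big[4C_1(x)+S\big]+\tfrac19(4H-g_R),\\
C_8^{es}&=-\tfrac13(4H-g_R),\\
C_9^{es}&=\tfrac23\big[4C_1(x)+S\big]-\frac4{3s_W^2}\big[B_1^u-B_1^d+2C_1(x)\big]+\frac19\Big(\frac{4c_W^2}{s_W^2}G-g_L\Big),\\
C_{10}^{es}&=-\frac4{3s_W^2}\big[\widetilde B_1^u-\widetilde B_1^d\big]-\frac13\Big(\frac{4c_W^2}{s_W^2}G-g_L\Big).
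\end{aligned}}
\tag{7.3}
$$

Setting $S=g_L=g_R=0$ returns the expressions of [1]. Since (7.3) contains every diagram of this order, it is gauge independent as it stands.

In the basis of Chetyrkin, Misiak and Münz [12], extended as in [3, 4], one has $P_\gamma=P_{3Q}$ and, exactly, $O_\Gamma=P_{6Q}-(10-6\epsilon)P_{4Q}$. The subtraction (4.3) then gives the photon-penguin contributions

$$
\begin{aligned}
C_{3Q}^{es,\gamma}&=S_0,\qquad C_{5Q}^{es,\gamma}=0,\\
C_{6Q}^{es,\gamma}&=\tfrac12K+\big(\tfrac32+L_\mu\big)F^t+\tfrac{325}{324}-\tfrac{2}{27}\pi^2+\tfrac{10}{27}L_\mu+\tfrac19L_\mu^2,\\
C_{4Q}^{es,\gamma}&=-10\,C_{6Q}^{es,\gamma}+6F^t-\tfrac73+\tfrac43L_\mu .
\end{aligned}
\tag{7.4}
$$

### 7.2 Checks

**i) One-loop limits.** At $x=1$, equations (5.5) and (5.6) give $\mathcal A_g(0)=-17/6$ and $\mathcal A_W(0)=-1/3$. This agrees with (5.7), since $D^t(1)=73/72$ and $E^t(1)=17/24$. At $\epsilon=0$, equation (6.8) agrees with (2.5).

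**ii) Two-gluon exchange.** Replace the photon by a second gluon. Then $\mathcal A\to\mathcal A_g$, and the color factor, including the symmetry factor $\frac12$, becomes $\frac19\,1\otimes1+\frac5{24}\,T^a\otimes T^a$. Our formulae must reproduce the two-loop QCD-penguin coefficients $C_5$ and $C_6$ in the basis of [2].

In terms of the function $G_1^t$ of that paper, (6.3) reads $R[\mathcal A_g]=-\frac95G_1^t-\frac{18}5E^t$ at $\mu=M_W$. Together with (6.5) and (6.7) this gives

$$
C_5^{t(2)}=-\tfrac1{10}G_1^t+\tfrac2{15}E^t,\qquad
C_5^{c(2)}=-\tfrac{68}{243}-\tfrac2{81}\pi^2,\qquad C_6^{(2)}=\tfrac{15}8C_5^{(2)} .
$$

These are the published values. They test the normalization and the finite subtractions in both sectors.

**iii) Scale dependence.** From (7.1),

$$
\frac13\frac{\partial g_R}{\partial\ln\mu}=-4(F^t-F^c)-\frac{124}{27},\qquad
\frac13\frac{\partial g_L}{\partial\ln\mu}=4(F^t-F^c)+\frac{172}{27}.
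$$

The first terms are the one-loop mixing. The constants must be the $\mathcal O(\alpha\alpha_s)$ anomalous dimensions for $Q_2\to Q_8$ and $Q_2\to Q_{10}$. They agree with Eq. (5.23) of [10], which was not used in our derivation.

**iv) The $Z^0$ penguin.** The part of the $Z^0$ coupling proportional to $s_W^2$ is the electromagnetic current. With $x_z=M_Z^2/M_W^2$, the steps leading to (5.8) therefore give

$$
\mathcal Z_1=\frac34\,x_z\int_0^\infty dt\,\frac{\mathcal A^t(t)-\mathcal A^c(t)}{t+x_z}.
$$

By (6.4), the coefficient of $x_z\,\ell$ in the small-$x_z$ expansion must be $-\Pi/(6w^4)$. Expanding the expression in the Appendix of [1] gives this coefficient.

**v) The limit $x\to0$.** For small $x$, the massive result must equal the massless one plus the contribution of loop momenta of order $\sqrt x$. For $\mathcal A_W$ at $\mu=M_W$, that region adds to $X$ and $\mathcal A(0)$ the terms

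$$
\frac{2(1+\epsilon)\,\Gamma(\epsilon)^2e^{2\epsilon\gamma_E}x^{-2\epsilon}}{(2-\epsilon)(1+2\epsilon)(3+2\epsilon)}
\qquad\text{and}\qquad
-\tfrac43(1-\epsilon)\Gamma(\epsilon)e^{\epsilon\gamma_E}x^{-\epsilon}.
$$

With (6.5) and (6.7), they imply $R[\mathcal A_W]\to\frac83-\frac83\zeta_2+\frac{20}9L+\frac23L^2$. This is the limit of (6.3). It tests the light-quark constant that check ii) does not reach.

### 7.3 Numerical Values

For comparison with [1] we adopt its input: $\mu=M_W=80.394$ GeV, $m_t(M_W)=175.5$ GeV and $\alpha_s(M_W)=0.121$. For $a_L=a_R=a_c=0$, direct substitution gives

$$
K=-1.075,\quad F^t=0.333,\quad g_L=1.30,\quad g_R=-1.96,\quad S=7.54 .
$$

| | NLO | NNLO, $Z^0$ and boxes [1] | photon singlet | photon octet | complete NNLO |
|---|---|---|---|---|---|
| $C_7/\alpha$ | 0.135 | 0.115 | +0.00385 | +0.00017 | 0.119 |
| $C_8/\alpha$ | 0 | 0.0011 | 0 | −0.00050 | 0.0006 |
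| $C_9/\alpha$ | −1.091 | −1.004 | +0.00385 | −0.00011 | −1.000 |
| $C_{10}/\alpha$ | 0 | −0.019 | 0 | +0.00033 | −0.019 |

*Table 1: Initial conditions at $\mu=M_W$ in the NDR scheme. The first two numerical columns are the NLO and NNLO$^{(1)}$ entries of Table 1 of [1]. The extra digit of $C_8$ follows from the linearized $\mathcal Z_{0,1}$ given there.*

Choosing $a_L=a_R=a_c=-4$ instead raises $C_{7,9}/\alpha$ by about 0.0012 and lowers $C_{8,10}/\alpha$ by about 0.0001.

### 7.4 Evolution to Low Scales

In the notation of Section 3 of [1], with $a_s=\alpha_s(M_W)/4\pi$, the NNLO term of $C_{7-10}$ at a low scale is

$$
\frac{\alpha}{4\pi}\Big[a_s\hat U^{(0)}\vec C^{(2)}_{es}+\hat U^{(1)}\vec C_e^{(1)}+a_s^2\hat R^{(0)}\vec C_s^{(2)}+a_s\hat R^{(1)}\vec C_s^{(1)}+\hat R^{(2)}\vec C^{(0)}\Big].
\tag{7.5}
$$

Here $\hat U$ describes the QCD evolution and $\hat R$ its $\mathcal O(\alpha)$ correction. QCD does not mix $Q_{1-6}$ into $Q_{7-10}$, so the first term requires exactly the four coefficients (7.3). The next three terms need only one- and two-loop anomalous dimensions and known matching conditions [2, 10, 11]. The last term contains three-loop anomalous dimensions, but it is independent of $m_t$. The $m_t$-dependence of $C_{7-10}$ at NNLO is thus completely determined.

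To estimate the effect on the coefficient most relevant for $\varepsilon'/\varepsilon$, we evolve the photon columns of Table 1 with $\hat U^{(0)}$:

$$
\delta C_8(\mu)=r^8\big[\delta C_8+\tfrac13\delta C_7\big]_{M_W}-\frac{\delta C_7(M_W)}{3r}.
$$

Here $r$ is the product of $(\alpha_s^{\rm low}/\alpha_s^{\rm high})^{1/\beta_0}$ over the flavor intervals, with $\beta_0=11-\frac23n_f$. Taking $\alpha_s=0.22$ at $m_b$ and $0.38$ at 1.3 GeV gives $r=1.154$ and $\delta C_8\simeq0.0015\,\alpha$. This is about 1% of the value $0.160\,\alpha$ found in [1].

This number measures the size of the photon-penguin initial condition only. Its scheme dependence cancels against other terms of (7.5), so it is not by itself a shift of $\varepsilon'/\varepsilon$.

## 8 Summary

We have calculated the two-loop photon–gluon exchange contribution to the electroweak penguin coefficients. Our findings are the following.

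i) The contribution is given by (6.4) and (7.1), exactly in $m_t$ and for arbitrary $\mathcal O(\epsilon^2)$ terms in the evanescent operators (4.1). Its form in the basis of [12] is (7.4).

ii) Together with the results of [1, 2], which we have used as published, it completes the $\mathcal O(\alpha\alpha_s)$ initial conditions of $C_{7-10}$, Eq. (7.3).

iii) The calculation reproduces known two-loop QCD-penguin matching conditions and two entries of the $\mathcal O(\alpha\alpha_s)$ anomalous dimension matrix.

iv) In the scheme of Table 1, the photon penguins raise $C_7(M_W)$ by 3.5% and roughly halve the small coefficient $C_8(M_W)$. Their effect on $C_8$ at the kaon scale is about 1%, which supports the approximation proposed in [1].

The one term of (7.5) that remains is the $m_t$-independent three-loop evolution, which we have not calculated.

## Appendix

**Massive case.** The quantity $R[\phi]$ is the constant term of $\mathcal M_\eta[\phi]$ at $\eta=0$. Put $\Lambda=\ln(A/B)$, $\omega_0=1$ and $\omega_1=\bar y$. Expanding (6.1) at $\epsilon=0$ gives, for $j=0,1$,

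$$
\begin{aligned}
R[J_j/t]&=-\Big\langle\omega_j\frac BA(1+\Lambda)\Big\rangle,&
R[J_j]&\doteq-\tfrac12\langle\omega_j\Lambda^2\rangle,\qquad
R[tJ_0]\doteq\Big\langle\frac AB\ln A\Big\rangle,\\
R[J_2/t]&\doteq-\tfrac12\big\langle B(\tfrac12\Lambda^2+\Lambda)\big\rangle,&
R[J_2]&\doteq-\tfrac12\big\langle A(\tfrac12\Lambda^2-\Lambda)\big\rangle .
\end{aligned}
\tag{A.1}
$$

The sign $\doteq$ denotes equality once the divided differences of (5.6) are applied to the integrands.

For equal masses one needs only $\langle\ln B\rangle=-2$ and $\langle B\ln B\rangle=-5/18$. For $(\rho,\sigma)=(1,x)$, use $A$ as the integration variable, with $\bar y=(x-A)/w$ and $B=(A-1)(x-A)/w^2$. Define $\theta_m=\frac w2\langle A^{m-1}(\Lambda^2-\ln^2B)\rangle$. Integration by parts and the identity ${\rm Li}_2(1-1/x)=-\ell-\frac12L^2$ give

$$
\begin{aligned}
&\theta_1=-(x+1)\ell+xL-3w,\\
&\theta_2=-\tfrac12(x^2+1)\ell+\tfrac14x(3x+2)L-\tfrac98(x^2-1),\\
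&\theta_3=-\tfrac13(x^3+1)\ell+\tfrac1{18}x(11x^2+3x+6)L-\tfrac1{36}w(25x^2+14x+25),\\
&w\langle A^{m-1}\ln A\rangle=\frac{x^mL}m-\frac{x^m-1}{m^2},\qquad
w\Big\langle\frac{1+\Lambda}A\Big\rangle=L-2\ell,\\
&\delta\delta\Big\langle\frac AB\ln A\Big\rangle=-\frac{2\ell}w-\frac{xL^2}{w^2}.
\end{aligned}
\tag{A.2}
$$

Substitution into (5.6) yields

$$
\begin{aligned}
w^4R[\Sigma/t]={}&-2x^2\ell-\tfrac16x^2(2x+3)L-\tfrac1{36}w(16x^2+37x-11),\\
w^4R[V/t]={}&-\tfrac13(x^3+3x^2-3x+1)\ell-\tfrac16w^3L^2-\tfrac1{18}(11x^3-24x^2+24x-10)L\\
&-\tfrac1{36}w(47x^2-45x+20),\\
w^4R[V_W/t]={}&\tfrac16(x+1)(x^2-4x+1)\ell-\tfrac1{36}x(11x^2-15x+6)L+\tfrac1{72}w(41x^2-126x+41),\\
w^3R[U]={}&-\tfrac12(x^2+1)\ell-\tfrac14xwL^2-\tfrac14x(x-4)L-\tfrac78(x^2-1),\\
w^3R[N]={}&-(x^2+2x-1)\ell+\tfrac12x(x+2)L-\tfrac14w(19x-5),\\
w^3R[T]={}&x(x+1)\ell+\tfrac12xwL^2+\tfrac12(x^2-2x-2)L+\tfrac74(x^2-1).
\end{aligned}
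\tag{A.3}
$$

**Massless case.** At $x=0$, equations (5.6) and (6.1) give, exactly in $\epsilon$,

$$
\begin{aligned}
&\mathcal M_\epsilon[\Sigma/t]=\frac{(1-\epsilon)G_a}{6\epsilon},\qquad
\mathcal M_\epsilon[V/t]=-\frac{(1-\epsilon)G_a}{6\epsilon^2},\qquad \mathcal M_\epsilon[T]=0,\\
&\mathcal M_\epsilon[V_W/t]=\frac{(1-\epsilon)G_a}{12\epsilon^2}-\frac{G_b}{4\epsilon^2(1+2\epsilon)(3+2\epsilon)},\\
&\mathcal M_\epsilon[U]=-\tfrac12\mathcal M_\epsilon[N]=\frac1{4\epsilon^2(1-2\epsilon)}\Big[(1-\epsilon)G_a-\frac{G_b}{1+2\epsilon}\Big].
\end{aligned}
\tag{A.4}
$$

The Taylor coefficients at $t=0$, in units of $\Gamma(1+\epsilon)$, are

$$
\begin{aligned}
&\frac\Sigma t=\frac{-1}{(2-\epsilon)(3-\epsilon)},\qquad
\frac Vt=\frac1{\epsilon(3-\epsilon)},\qquad
\frac{V_W}t=\frac{\epsilon-5}{6(2-\epsilon)(3-\epsilon)},\\
&T=-2U=\frac1{(1-\epsilon)(2-\epsilon)},\qquad N=\frac1{2-\epsilon}.
\end{aligned}
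\tag{A.5}
$$
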